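\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\operatorname{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$p$-evolution equations degenerating in time and space]{A necessary and sufficient condition for well-posedness of $p$-evolution equations degenerating in time and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operators $D_t+a(t,x)D_x^p+\cdots$, $p\ge2$, with $a=|t|^\ell b(t,x)$, where $b\geq 0$ has isolated analytic zeros and satisfies $|t\partial_tb|\le Cb$. We give two algebraic conditions, read from the Newton polygons of $b$, which are necessary and sufficient for $H^\infty$ well-posedness with all lower order terms subject to Levi conditions. For $p=2,3$ they also characterize the well-posedness of $D_t+aD_x^p$ itself. As soon as $b$ has a zero, the problem is ill-posed in every Gevrey class, even when it is well-posed in $H^\infty$.
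\end{abstract}

\maketitle

\section{Introduction and state of the art}

We consider the Cauchy problem
\begin{equation}\label{CP}
Pu=f\quad\text{in }[-1,1]\times\R,\qquad u(-1,x)=g(x),
\end{equation}
for the $p$-evolution operator
\[
P=D_t+a(t,x)D_x^p+\sum_{j=0}^{p-1}a_j(t,x)D_x^j,\qquad p\ge2,\quad D=-i\partial,
\]
with $a$ real and $a_j$ complex. Write $\|\cdot\|_m$ for the norm of $H^m(\R)$ and $H^\infty=\bigcap_mH^m$. We call \eqref{CP} \emph{well-posed in $H^\infty$} if for all $g\in H^\infty$ and $f\in L^1((-1,1);H^\infty)$ it has exactly one solution $u\in C([-1,1];H^\infty)$. We also use the Gevrey--Sobolev spaces $H_{\nu;\theta}=\{u: e^{\nu\jp D^{1/\theta}}u\in L^2\}$, $\nu>0$, $\theta\geq1$.

When $a$ stays away from zero, well-posedness is governed by the behavior of the lower order terms as $|x|\to\infty$. See \cite{Mi,Doi,ABZ1,ABZ2,Ak} for Sobolev spaces and \cite{KB,AAC,AACM} for Gevrey spaces.

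Two kinds of vanishing leading coefficient have been studied. In the first, $a=a(t)$ behaves like $t^\ell$. Cicognani and Reissig \cite{CR1,CR2} found optimal Levi conditions for $p=2$. Arias Junior and Ascanelli \cite{AA}, whose paper is our starting point, obtained sufficient conditions in Sobolev and Gevrey spaces for $p=3$. Here the principal part is a Fourier multiplier and is harmless. Only the lower order terms can destroy $H^\infty$ well-posedness, and Gevrey spaces then serve as a substitute.

In the second kind, $a$ vanishes at a point in space during a whole time interval. Bicharacteristics approaching that point gain frequency, and the principal part itself can cause ill-posedness. This was studied by Craig and Goodman \cite{CG} and, for quasilinear equations, in \cite{ASWY,JO}; see also \cite{SC} for a sign-changing coefficient.

We treat the case in which the degeneracy occurs at a single instant, as in \cite{AA}, but depends on $x$. The simplest example is a dispersion coefficient that touches zero at one point of space-time. For weakly hyperbolic equations of second order in two variables, well-posedness was characterized through Newton polygons by Nishitani \cite{Ni}. We know of no corresponding result for dispersive equations. The answer cannot be read from the mere presence of a zero. For instance, with the coefficients suitably modified for large $|x|$,
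\[
u_t+(t^2+x^2)u_{xxx}=0
\]
is ill-posed in $H^\infty$, whereas the more degenerate equations
\[
u_t+(t^2+x^4)u_{xxx}=0,\qquad u_t+|t|(t^2+x^2)u_{xxx}=0
\]
are well-posed. None of the three is well-posed in a Gevrey class.

\section{Main results}

Fix $\sigma\in(1,2]$ and put $w=\jp x^{-\sigma}$. Let $\mathcal B^\infty$ be the space of smooth functions bounded with all their derivatives. Throughout, $a=|t|^\ell b$ with $\ell\ge0$, where $0\le b\in\mathcal B^\infty([-1,1]\times\R)$ satisfies:
\begin{itemize}
\item[(A1)] the zero set $Z$ of $b$ is a finite subset of $\{t=0\}$, and $b$ is real analytic near $Z$;
\item[(A2)] $|t\partial_tb|\le Cb$;
\item[(A3)] $b\ge c>0$ for large $|x|$, and $|\partial_x^kb|\le C_kw$ for $k\ge1$.
\end{itemize}
At a zero $(0,x_0)$ write $b=\sum b_{ij}t^i(x-x_0)^j$. For $\gamma>0$ set
\[
d(\gamma)=\min\{i+\gamma j:b_{ij}\ne0\},\qquad
b_\gamma(z)=\lim_{t\to0^-}|t|^{-d(\gamma)}b(t,x_0+z|t|^\gamma).
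\]
We call $\gamma$ an \emph{edge} if the polynomial $b_\gamma$ is not a monomial. The edges correspond to the compact sides of the Newton polygon. Since the zero is isolated, they form a finite nonempty set. Let $\gamma_0$ be the largest one. We shall see that $b_\gamma(z)>0$ for $z\ne0$. Define
\[
\kappa(\gamma)=\ell+1+d(\gamma)-p\gamma,\qquad
F_\gamma(z)=\ell+1+d(\gamma)-\gamma-\frac{p-1}{p}\,\gamma\,\frac{zb_\gamma'(z)}{b_\gamma(z)} .
\]
Our two conditions at $(0,x_0)$ are:
\begin{itemize}
\item[(N)] $\kappa(\gamma_0)>0$;
\item[(H)] for every edge $\gamma$, $F_\gamma(z)>0$ for all $z<0$ if $p$ is odd, and for all $z\neq0$ if $p$ is even.
\end{itemize}
Since $\kappa$ is concave and $\kappa(0^+)=\ell+1$, (N) implies $\inf_{(0,\gamma_0]}\kappa>0$.

To state the Levi conditions, define a length $\rho(t,x)$ by
\[
\rho^{-1}=1+\sum_{(0,x_0)\in Z}\big((x-x_0)^2+|t|^{2\gamma_0}\big)^{-1/2},
\]
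where $\gamma_0$ depends on $x_0$. We assume that the $a_j$ are continuous in $t\ne0$ with values in $\mathcal B^\infty(\R)$ and that, for some $\eps_0\in(0,1]$ and all $k\ge0$,
\begin{equation}\tag{L}
|t\,\partial_x^ka_j|\le C_k\min\Big\{|t|^{\eps_0},\ \Big(\frac{|t|\,a\,w}{\rho}\Big)^{\frac j{p-1}}\rho^{-k}\Big\},\qquad 0\le j\le p-1 .
\end{equation}

\begin{theorem}\label{T1}
Let $p\ge2$ and assume {\rm(A1)--(A3)}. The problem \eqref{CP} is well-posed in $H^\infty$ for all lower order terms satisfying {\rm(L)} if and only if {\rm(N)} and {\rm(H)} hold at every zero of $b$. Moreover:
\begin{itemize}
\item[(a)] if {\rm(H)} fails for an edge with $\kappa(\gamma)>0$, then \eqref{CP} is ill-posed for every choice of lower order terms satisfying {\rm(L)};
\item[(b)] if {\rm(N)} holds at every zero and {\rm(L)} holds, the problem on $[0,1]$ with data at $t=0$ is well-posed in $H^\infty$.
\end{itemize}
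\end{theorem}

For equations of Schr\"odinger and Airy type, no lower order term is needed for the converse.

\begin{theorem}\label{T2}
Let $p=2$ or $p=3$ and assume {\rm(A1)--(A3)}. The problem \eqref{CP} for $D_t+aD_x^p$ is well-posed in $H^\infty$ if and only if {\rm(N)} and {\rm(H)} hold at every zero of $b$. For $p=2$, condition {\rm(N)} is automatic.
\end{theorem}

The last result shows that, under (A1)--(A3), a Gevrey theory such as that of \cite{CR1,AA} is possible only if $a\asymp|t|^\ell$.

\begin{theorem}\label{T3}
Let $p\geq2$, assume {\rm(A1)--(A3)} and $Z\ne\emptyset$, and let {\rm(L)} hold locally uniformly in $t\ne0$. For all $\theta\ge1$ and $\nu>0$ there is $f\in L^1((-1,1);H_{\nu;\theta})$ such that the solution of \eqref{CP} with $g=0$ is unbounded on $[-1,0)$ in $H_{\nu';\theta}$ for every $\nu'>0$. Under the hypotheses of Theorem \ref{T1}{\rm(b)}, the same is true of the problem on $[0,1]$.
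\end{theorem}

\begin{remark}
Condition (N) says that the dispersion length $(\int_t^0a(\tau,x_0)d\tau)^{1/p}$ is $o(|t|^{\gamma_0})$, where $|t|^{\gamma_0}$ is the order of the distance from $x_0$ to the complex zeros of $b(t,\cdot)$. Condition (H) excludes bicharacteristics $x-x_0=z|t|^\gamma$, $\xi=c|t|^{-\gamma-\kappa/(p-1)}$ of a quasi-homogeneous part of $a\xi^p$. These reach infinite frequency at $t=0$. If $b$ is nondecreasing in $|t|$, then (N) implies (H), by \eqref{Fid} below.
\end{remark}

\begin{remark}
In the following examples $b$ is specified near its only zero.
\begin{itemize}
\item For $a=|t|^\ell(t^{2i}+x^{2j})$ the criterion is $pi<j(\ell+1+2i)$.
\item If $p=3$, $\ell=0$ and $b$ has a zero with positive definite Hessian, then $\kappa(\gamma_0)=0$. So the generic touchdown is ill-posed.
\item If $p=2$ and $a=x^2+2\beta tx+t^2$ with $|\beta|<1$, then (H) reads $z^2-3\beta z+2>0$. The problem is well-posed exactly when $\beta^2<8/9$.
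\end{itemize}
\end{remark}

\begin{remark}
Under (N), condition (L) allows $a_j=c_j\partial_x^{p-j}a$, so it covers the divergence and symmetric forms of the operator. If $Z=\emptyset$, $p=3$, and $a_2,a_1$ have orders $t^k,t^{k'}$ and decay fast in $x$, then (L) becomes $k\ge\ell$, $2k'+1\ge\ell$. These are the conditions for Sobolev well-posedness in \cite{AA}.

Condition (A2) is the nondegeneracy of the Newton polygon over the reals. It holds, for example, for quasi-homogeneous $b$, and it excludes $(x-t)^2+t^4$. We do not treat such zeros, and we do not claim that (L) is necessary. When $p\ge4$ and (N) fails, we exhibit one ill-posed operator with leading coefficient $a$, but do not decide the case of $D_t+aD_x^p$.
\end{remark}

Section 3 contains preliminaries. Theorem \ref{T1} is proved in Sections 4 and 5, Theorem \ref{T2} in Section 6, and Theorem \ref{T3} in Section 7.

\section{Preliminaries}

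\subsection{The leading coefficient}
When working near one zero we take $x_0=0$. Put
\[
\alpha=|t|\,a\,\rho^{-p},\qquad I=1+\frac{t\partial_ta}{a},\qquad J=1-\frac{x\partial_xa}{pa}.
\]
By (A2), $I$ is bounded. Let $\mathfrak m(t,x)=\sum|t|^i|x|^j$, summed over the vertices of the Newton polygon.

\begin{lemma}\label{geom}
{\rm(a)} $b_\gamma(z)>0$ for $z\ne0$. Also $b_\gamma(0)>0$ if $\gamma\ge\gamma_0$, and $b_\gamma(0)=0$ otherwise.

{\rm(b)} Near the zero, $b\asymp\mathfrak m(t,x)\asymp\mathfrak m(t,\rho)$. If $\max(|x|,|t|^{\gamma_0})=|t|^\gamma$, then $\alpha\asymp|t|^{\kappa(\gamma)}$. Hence, if {\rm(N)} holds at every zero, $\alpha\le C|t|^\delta$ everywhere, for some $\delta>0$.

{\rm(c)} We have $a\ge c|t|^C$, $|\partial_x^ka|\le C_kaw\rho^{-k}$ for $k\ge1$, and
\[
|\partial_x^ka(t,x)|+|t\partial_t\partial_x^ka(t,x)|\le C_k\,a(t',x)\rho(t',x)^{-k},\qquad 0<|t|\le|t'|\le1,\quad k\ge0.
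\]

{\rm(d)} There is $R$ such that, for small $t<0$, $I\ge1/2$ outside the strips $\big|\log(|t|^\gamma/|x-x_0|)\big|\le R$, where $x_0$ runs over the zeros and $\gamma$ over their edges.
\end{lemma}

\begin{proof}
Along $x=z|t|^\gamma$ we have $|t|^{-d}t\partial_tb\to d\,b_\gamma-\gamma zb_\gamma'$. So (A2) gives $|zb_\gamma'|\le Cb_\gamma$, and $b_\gamma$ has no real zero other than $0$. The assertion at $z=0$ follows from the definition of $\gamma_0$. The same argument applies for $t\to0^+$.

Take a sequence $(t,x)\to(0,0)$ with $t\neq0$. After passing to a subsequence there are two cases. In the first, $x/|t|^\gamma$ has a finite nonzero limit for some edge, and $b/\mathfrak m$ has a positive limit by (a). In the second, $|\log(|t|^\gamma/|x|)|\to\infty$ for all edges. Then one vertex monomial $b_{ij}t^ix^j$ dominates the rest of the series, so $b/\mathfrak m\to|b_{ij}|$ and $t\partial_tb/b\to i\ge0$. This proves $b\asymp\mathfrak m$. It also proves (d), since $t\partial_tb/b\to0$ uniformly away from $Z$. The rest of (b) follows from $\rho\asymp|x|+|t|^{\gamma_0}$ and $\mathfrak m(t,|t|^{\gamma_0})\asymp\mathfrak m(t,0)$.

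For (c), write $b$ near the zero as a finite sum of terms $t^ix^jc_{ij}(t,x)$, with $c_{ij}$ analytic and $b_{ij}\neq0$. The $k$-th $x$-derivative of such a term is at most $C|t'|^i\rho(t',x)^{j-k}\le C\mathfrak m(t',x)\rho(t',x)^{-k}$, and $t\partial_t$ preserves this bound. Away from $Z$ use (A3).
\end{proof}

As $t\to0^-$ with $z=x/|t|^\gamma$ in a compact subset of $\R\setminus\{0\}$,
\begin{equation}\label{Fid}
I\to I_\gamma:=\ell+1+d-\gamma\frac{zb_\gamma'}{b_\gamma},\qquad J\to J_\gamma:=1-\frac{zb_\gamma'}{pb_\gamma},\qquad
F_\gamma=I_\gamma-\gamma J_\gamma=\frac{\kappa+(p-1)I_\gamma}{p}.
\end{equation}
The function $J_\gamma$ is bounded. As $z\to0$ or $|z|\to\infty$, $I_\gamma$ tends to $\ell+1+i$ for a vertex $(i,j)$. Thus \emph{if $\kappa(\gamma)>0$, then $F_\gamma$ has positive limits at $0$ and at infinity.}

\subsection{Pseudodifferential operators}
We write $\op$ for the Weyl quantization. The class $S(\mathsf m)$ is defined by $|\partial_y^i\partial_\eta^kq|\le C_{ik}\mathsf m\jp\eta^{-k}$. All our weights satisfy
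\[
|\log\mathsf m|\le C\log(2+|\eta|),\qquad |\partial_y\log\mathsf m|+\jp\eta|\partial_\eta\log\mathsf m|\le C,
\]
so they are continuous and temperate for the metric $dy^2+\jp\eta^{-2}d\eta^2$. We use the composition formula and the $L^2$ boundedness of $\op S(1)$ \cite[\S\S18.5--18.6]{Ho}. Two standard consequences are that elliptic symbols have parametrices, and that a real $q\in S(\mathsf m)$ with $q\ge c\,\mathsf m$ for large $|\eta|$ satisfies $\op(q)=R^*R$ modulo $\op S^{-\infty}$ (G\aa rding's inequality). All estimates are uniform over bounded families of symbols.

In Section 5 we use the semiclassical Weyl calculus $\op_h$ in the class $S_{1/10}$, where each derivative costs $h^{-1/10}$. There the sharp G\aa rding inequality reads $\op_h(q)\ge-Ch^{4/5}$ for $0\le q\in S_{1/10}$; see \cite[Chapter 4]{Zw}.

\section{Proof of Theorem \ref{T1}: sufficiency}

The proof has three steps. We first obtain bounds that are polynomial in $1/|t|$. We then show that each derivative $\partial_x$ costs at most $(|t|^{1-\eps}a)^{-1/p}$, apart from one fixed power of $|t|$. Finally, this gain of $|t|^\eps$ allows us to remove all negative powers of $|t|$ by integrating in time.

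\subsection{Change of variable and energy estimate}
Assume (N) at every zero, and (L). For $t<0$ put
\[
s=-\log|t|,\qquad y=x+\sum_{(0,x_0)\in Z}\operatorname{arsinh}\frac{x-x_0}{|t|^{\gamma_0}} .
\]
Then $\partial_y=\rho\partial_x$ and $|t|D_t=D_s+\mathsf cD_y$, where
\[
\mathsf c=\sum_{(0,x_0)\in Z}\gamma_0(x-x_0)\big((x-x_0)^2+|t|^{2\gamma_0}\big)^{-1/2}
\]
is bounded and nondecreasing in $x$. The $y$-derivatives of positive order of $\mathsf c$, $\log\rho$ and $\log\alpha$ are $O(w)$. By Lemma \ref{geom} and (L),
\[
\mathcal P:=|t|P=D_s+\op(H)+\op(\beta),\qquad H=\mathsf c\eta+\alpha\eta^p,\qquad\beta=\sum_{j<p}\beta_j\eta^j,
\]
with $|\partial_y^k\beta_j|\le C_k(\alpha w)^{j/(p-1)}$. Hence
\[
\beta\in S(\Theta),\qquad \Theta:=1+w\alpha\jp\eta^{p-1}.
\]
Fix $B$ with $|\beta|\le B\Theta$. Let $\X=\partial_s+H_\eta\partial_y-H_y\partial_\eta$. In the variables $t,x$ and $\xi=\eta/\rho$,
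\begin{equation}\label{X}
\X=|t|\big(\partial_t+pa\xi^{p-1}\partial_x-a_x\xi^p\partial_\xi\big).
\end{equation}

Call a real symbol $\Lambda(s,y,\eta)$ \emph{admissible} if, uniformly in $s$,
\[
|\Lambda|\le C\log(2+|\eta|),\qquad\partial_\eta\Lambda\in S(\jp\eta^{-1}),\qquad\partial_s\Lambda\in S(1),\qquad
|\partial_y^{i}\partial_\eta^k\Lambda|\le C_{ik}w\jp\eta^{-k}\ \ (i\ge1).
\]
Then $\X\Lambda\in S(\Theta)$. In the next lemma the norms are taken in the variable $y$.

\begin{lemma}\label{energy}
Let $\Lambda$ be admissible, and suppose that $\X\Lambda\le A-(B+1)\Theta$ for large $|\eta|$, uniformly in $s$. Put $Q=\op(e^\Lambda)$. Then for every $L$
\[
\frac d{ds}\|Qu\|^2\le2A\|Qu\|^2+C_L\|u\|_{-L}^2+2\|Qu\|\,\|Q\mathcal Pu\|.
\]
\end{lemma}

\begin{proof}
Every term in the expansion of $[\op(H),Q]$ contains a $y$-derivative of $H$ or of $e^\Lambda$, and hence a factor $w$. Using a parametrix of $Q$, we find for $v=Qu$
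\[
\partial_sv=-i\op(H)v+\op(\X\Lambda-i\beta+r)v+Ru+iQ\mathcal Pu,
\]
where $r\in S(\Theta\jp\eta^{-1})$ and $R\in\op S^{-\infty}$. The operator $\op(H)$ is symmetric. For large $|\eta|$ we have $A-\frac12-\operatorname{Re}(\X\Lambda-i\beta+r)\ge\Theta/4$. Apply G\aa rding's inequality, and use $2|(Ru,v)|\le\|v\|^2+C_L\|u\|_{-L}^2$.
\end{proof}

\subsection{Polynomial bounds}
The first weight is a version of the gauge transformations of \cite{Doi,KB}. Let
\[
\Psi=\int_0^xw(x')\rho(t,x')^{-1}dx'.
\]
Then $\partial_y\Psi=w$ and $|\Psi|\le C(1+s)$. Also $|t|\partial_t\Psi=\int_0^xw\,\partial_x\mathsf c\,dx'$ is bounded. Fix $0<\eps\le\min(1/4,\delta/(2p))$, and a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $K>0$ set
\[
\Lambda_0=-K\,\Psi\,(\operatorname{sgn}\eta)^{p-1}\,\chi\Big(\frac{\log|\eta|}{\eps(1+s)}\Big).
\]
This symbol is admissible: on its support $1+s\le\eps^{-1}\log|\eta|$, and applying $\partial_s$ or $\eta\partial_\eta$ to the cutoff gains a factor $(1+s)^{-1}$. Where the cutoff differs from $1$ we have $\alpha\jp\eta^p\le C$, so $\X\log\jp\eta=O(1)$ there. Therefore
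\begin{equation}\label{L0}
\X\Lambda_0\le CK-K\Theta,\qquad|\Lambda_0|\le CK(1+s).
\end{equation}

\begin{proposition}\label{poly}
{\rm(i)} On a compact time interval not containing $0$ on which {\rm(L)} holds, the Cauchy problem is well-posed in every $H^m$, in both time directions. This does not require {\rm(N)}.

{\rm(ii)} If {\rm(N)} and {\rm(L)} hold, the propagator satisfies, for integers $m\ge0$ and $tt'>0$,
\[
\|S(t,t')\|_{H^m\to H^m}\le C_m\min(|t|,|t'|)^{-C_m}.
\]
\end{proposition}

\begin{proof}
Since $\X\log\jp\eta=O(\Theta)$, Lemma \ref{energy} applies to $\Lambda=\Lambda_0+m\log\jp\eta$ if $K=K(m)$ is large. Put $\mathcal E=\|Qu\|^2+\|u\|_{-L}^2$ with $L$ large. By ellipticity, $\|u\|_{p-L}^2\le C\mathcal E$. So $\mathcal E'\le C\mathcal E$ for solutions of $\mathcal Pu=0$, with the usual additional term if there is a source. By \eqref{L0}, $\mathcal E$ is comparable to $\|u\|_{H^m_y}^2$ up to a factor $Ce^{Cs}$. The same is true of $\|u\|^2_{H^m_x}$ for integers $m\geq0$.

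Changing the sign of $K$ where necessary, we obtain the same estimates backwards in time, for $t>0$, and for the adjoint. Existence follows by duality. Condition (N) was used only to bound $\alpha$, and $\alpha\jp\eta^p$ where the cutoff differs from $1$. Both bounds are automatic on a compact interval of $s$.
\end{proof}

\subsection{Construction of the escape function}

\begin{lemma}\label{escape}
Assume {\rm(N)} and {\rm(H)} at every zero. There are $s_0$ and a real symbol $G$, with $G,\partial_sG\in S(1)$ uniformly for $s\ge s_0$ and $\partial_yG=0$ for large $|x|$, such that
\[
\X G\le I-\tfrac14\qquad\text{for }s\ge s_0,\ |\eta|\ge1 .
\]
\end{lemma}

\begin{proof}
Fix a zero $x_0=0$, an edge $\gamma$, a sign of $x$ and a sign of $\eta$. Let $\Sigma$ be the corresponding part of the strip of Lemma \ref{geom}(d). It suffices to find, for every $\eps_1>0$, a symbol $G_\Sigma$ with
\begin{equation}\label{GS}
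\X G_\Sigma\le-1\ \text{ on }\Sigma,\qquad\X G_\Sigma\le\eps_1\ \text{ everywhere},
\end{equation}
for large $s$ and $|\eta|\geq1$. Indeed, we then take $G=K'\sum G_\Sigma$, first with $K'\ge2\sup|I|+1$ and then with $\eps_1$ small. We set $G_\Sigma=0$ for the other sign of $\eta$ and cut off in $|\eta|<1$.

On the chosen half-line put
\[
r=\log\frac{|t|^\gamma}{|x|},\qquad v=-\frac{p|t|a\xi^{p-1}}{x}.
\]
From \eqref{X},
\begin{equation}\label{flow}
\X r=v-\gamma,\qquad\X v=-v(I-vJ).
\end{equation}
Let $\phi$ be nondecreasing, with $\phi'\in C_c^\infty$ and $\phi'=1$ on $[-R,R]$. The functions $G_\Sigma$ below are constant for large $r$, and we extend them by that constant across $x=0$.

If $v<0$, then $G_\Sigma=\phi(r)/\gamma$ satisfies \eqref{GS}.

If $v>0$, we are on a half-line covered by (H). By the observation after \eqref{Fid}, $\inf F_\gamma>0$ there. Hence there are $c>0$ and $0<\delta_1<\gamma/2$, \emph{independent of $M$}, such that
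\[
\X v\le-c\qquad\text{for }|v-\gamma|\le2\delta_1,\ |r|\le2M,\ s\ge s_0(M).
\]
Choose a nondecreasing $\vartheta$, odd about $\gamma$ and equal to $1$ for $v\ge\gamma+\delta_1$. Choose a nondecreasing $\psi$, equal to $0$ for $v\le\gamma-2\delta_1$ and to $1$ for $v\ge\gamma+2\delta_1$, with $\psi'>0$ for $|v-\gamma|\le\delta_1$. Fix $L$ so large that $L\psi'(v)-\phi(r)\vartheta'(v)\ge1$ for $|v-\gamma|\le\delta_1$. This expression is then nonnegative everywhere. With $\chi_0\in C_c^\infty(-2,2)$, $0\le\chi_0\le1$, equal to $1$ on $[-1,1]$, set
\[
G_\Sigma=-\phi(r)+\chi_0(r/M)\big[\phi(r)(1-\vartheta(v))-L(1-\psi(v))\big].
\]
The bracket vanishes for $v\ge\gamma+2\delta_1$. If $\operatorname{supp}\phi'\subset[-M,M]$, we get
\[
\X G_\Sigma=-\phi'\,\vartheta\,(v-\gamma)+\chi_0(r/M)(L\psi'-\phi\vartheta')\,\X v+O(L/M).
\]
The first two terms are nonpositive, and on $\Sigma$ their sum is at most $-\min(\delta_1,c)$. Multiplying by $2/\min(\delta_1,c)$ and taking $M$ large gives \eqref{GS}.

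Where $r$ is bounded we have $|x|\asymp\rho$. So $r$ and $\log|v|$ have bounded derivatives under $\partial_s,\partial_y,\eta\partial_\eta$, as required for the symbol estimates.
\end{proof}

\subsection{The estimate up to $t=0$}
Assume (N), (H) and (L). Let $u$ be the solution of \eqref{CP} on $[-1,0)$. Put
\[
\lambda=(|t|^{1-\eps}a)^{1/p}=\rho\,(e^{\eps s}\alpha)^{1/p}\le C\rho .
\]
We claim that there is $A_0$, \emph{independent of $k$}, such that
\begin{equation}\label{conormal}
\|\lambda^k\partial_x^ku(t)\|_{L^2}\le C_k|t|^{-A_0},\qquad k\ge0 .
\end{equation}

Fix $K=B+2$, and for an integer $N\geq0$ and $s\geq s_0$ set
\[
W=e^{\eps s}\alpha\jp\eta^pe^G,\qquad\Lambda=\Lambda_0+N\log(1+W).
\]
Since $W\le C\jp\eta^p$, the symbol $\Lambda$ is admissible. We have $\alpha\eta^p=|t|a\xi^p$, so \eqref{X} gives $\X\log|\alpha\eta^p|=-I$. By Lemma \ref{escape},
\[
\X\log W\le\eps-I+\X G+C\Theta\eta^{-2}\le C\Theta\eta^{-2}\qquad(|\eta|\ge1).
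\]
Together with \eqref{L0}, this gives $\X\Lambda\le A-(B+1)\Theta$ for $|\eta|\ge C_N$, with $A$ independent of $N$.

Apply Lemma \ref{energy} with $L=0$. By Proposition \ref{poly}, $\|u\|_{L^2_y}\le Ce^{Cs}$. Also $\|Qf\|\le C_Ne^{Cs}\|f\|_{H^{m(N)}_x}$ with $C$ independent of $N$, because $\partial_y=\rho\partial_x$ and $\rho\leq1$. Gronwall's lemma yields $\|Qu\|\le C_Ne^{A's}$ with $A'$ independent of $N$.

For $j\le k\le pN$, the symbol $(e^{\eps s}\alpha)^{k/p}\eta^j$ is bounded in $S((1+W)^N)$. By \eqref{L0} it lies in $e^{CK(1+s)}S(e^\Lambda)$. Ellipticity of $Q$ gives
\[
\|(e^{\eps s}\alpha)^{k/p}\partial_y^ju\|_{L^2_y}\le C_Ne^{A_0s},
\]
with $A_0$ independent of $N$. Since $\rho^k\partial_x^k$ is a combination of the $\partial_y^j$, $j\le k$, with bounded coefficients, \eqref{conormal} follows.

Now write $a_p=a$. There is $\eps'>0$ such that, for all $i\geq0$ and $0\le j\le p$,
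\begin{equation}\label{coef}
|t\,\partial_x^ia_j(t,x)|\le C_i|t|^{2\eps'}\lambda(t',x)^{j-i},\qquad-1\le t'\le t<0 .
\end{equation}
For $j=p$ this follows from Lemma \ref{geom}(c) and $\lambda\le C\rho$. For $j<p$ and $i\ge j$, use the first bound in (L) and $\lambda\le C$. For $i<j<p$, the second bound in (L) gives $C|t|^{\eps/(p-1)}\lambda(t,x)^{j-i}$, and $\lambda(t,x)\le C\lambda(t',x)$ by Lemma \ref{geom}(c).

For real $n$ define
\[
\omega_{k,n}(t,x)=\sup_{-1\le t'\le t}|t'|^n\lambda(t',x)^{-k}.
\]
This function is nondecreasing in $t$ and bounded below by a positive constant. By \eqref{coef},
\begin{equation}\label{gain}
|\partial_x^ia_j|\;\omega_{k+j-i,n}\le C|t|^{\eps'-1}\omega_{k,n+\eps'}\qquad(i\le k).
\end{equation}
Let $(S_n)$ be the statement that $\partial_x^ku/\omega_{k,n}$ is bounded in $L^2$ on $[-1,0)$ for every $k$. By \eqref{conormal}, $(S_{-A_0})$ holds. Differentiate
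\[
u(t)=g+i\int_{-1}^t\Big(f-\sum_{j\le p}a_jD_x^ju\Big)dt'
\]
$k$ times, and divide by $\omega_{k,n+\eps'}(t,x)$. Then \eqref{gain} and monotonicity show that $(S_n)$ implies $(S_{n+\eps'})$. For fixed $k$ and large $n$ the function $\omega_{k,n}$ is bounded, since $a\ge c|t|^C$. Thus $u$ is bounded in every $H^k$. The equation gives $\partial_tu\in L^1((-1,0);H^\infty)$, so $u\in C([-1,0];H^\infty)$. Uniqueness on $[-1,0]$ follows from Proposition \ref{poly}(i).

\subsection{The interval $[0,1]$}
Here we use only (N) and (L). The operator
\[
\mathcal Vu=-i\int_0^t\sum_{j\le p}a_jD_x^ju\,dt'
\]
sends functions that are $O(t^n)$ in $H^\infty$ to functions that are $O(t^{n+\eps_0})$. Let $u_0=u(0)+i\int_0^tf\,dt'$ and $u_n=\sum_{j\le n}\mathcal V^ju_0$. Then $Pu_n-f=O(t^{(n+1)\eps_0-1})$ in $H^\infty$. By Proposition \ref{poly}(ii), for $n$ large in terms of $m$,
\[
u=u_n-i\int_0^tS(t,t')(Pu_n-f)(t')\,dt'
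\]
is a solution in $C([0,1];H^m)$.

The same proposition shows that a solution of $Pu=0$ which is $O(t^{n'})$ in $L^2$, with $n'$ large enough, vanishes. So $u$ does not depend on $n$ for large $n$, and $u\in C([0,1];H^\infty)$. A solution with zero data satisfies $u=\mathcal V^nu=O(t^{n\eps_0})$ for all $n$, which gives uniqueness. This proves (b) and the sufficiency part of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T1}: necessity}

Suppose that \eqref{CP} is well-posed. Then for every $m$ there are $m'$ and $C$ such that
\begin{equation}\label{apriori}
\|U(t_1)\|_m\le C\Big(\|U(t_0)\|_{m'}+\int_{t_0}^{t_1}\|PU\|_{m'}dt\Big)
\end{equation}
for all $-1\le t_0<t_1<0$ and $U\in C^1([t_0,t_1];H^\infty)$. To see this, multiply $U$ by smooth approximations of the indicator function of $\{t>t_0\}$. Then use the closed graph theorem and the uniqueness in Proposition \ref{poly}(i).

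\subsection{Failure of (H)}
We prove (a). Let $\gamma$ be an edge with $\kappa=\kappa(\gamma)>0$, and suppose $F_\gamma\le0$ somewhere on a half-line covered by (H). On this half-line use the variables $s$ and $r=\log(|t|^\gamma/|x|)$, so that $|z|=e^{-r}$. Put
\[
\kappa'=\frac\kappa{p-1},\qquad h=e^{-\kappa's}.
\]
For $r$ in a compact interval, (L) gives
\[
|t|P=D_s+h^{-1}\op_h(H)+\op_h(\beta),\qquad H=A(s,r)\eta^p-\gamma\eta .
\]
Here $A=|z|^{-p}b_\gamma(z)+O(e^{-\delta s})$ in $C^\infty$ for some $\delta>0$, and $\beta$ is a polynomial in $\eta$ with coefficients bounded in $C^\infty_r$. As $h$ depends on $s$, the vector field governing commutators is $\partial_s+\mathcal Y$, where
\[
\mathcal Y=H_\eta\partial_r-(H_r+\kappa'\eta)\partial_\eta .
\]
For $\eta>0$ use the coordinates $r$ and $v=p|z|^{-p}b_\gamma(z)\eta^{p-1}$. The limit $\mathcal Y_\infty$ of $\mathcal Y$ is then the system
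\[
r'=v-\gamma,\qquad v'=-v\big(F_\gamma-(v-\gamma)J_\gamma\big),
\]
as in \eqref{flow}. Since $F_\gamma>0$ for large $r$, it has a largest zero $r_*$, and $\partial_rF_\gamma\ge0$ there. The point $X_*$ given by $r=r_*$, $v=\gamma$ is an equilibrium. Its linearization has trace $\gamma J_\gamma=-\kappa'<0$ and determinant $\gamma\partial_rF_\gamma\ge0$. So both eigenvalues have nonpositive real part.

Fix a cutoff $\chi_0(r,\eta)$, compactly supported in $\eta>0$ and equal to $1$ on a neighborhood $\mathcal O$ of $X_*$. Fix $C_0\geq\sup_s\|\op_h(\chi_0\beta)\|_{L^2\to L^2}$. Let $u$ solve
\[
\big(D_s+h^{-1}\op_h(\chi_0H)+\op_h(\chi_0\beta)\big)u=0,\qquad s_0\le s\le s_1:=Ms_0,
\]
where $u(s_0)$ is a normalized Gaussian coherent state centered at $X_*$. Here $M>1$ is fixed and $s_0\to\infty$. Then
\begin{equation}\label{twoside}
e^{-C_0(s-s_0)}\le\|u(s)\|\le e^{C_0(s-s_0)} .
\end{equation}

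We show that $u$ stays near $X_*$, using nested cutoffs as in Mizohata's microlocal energy method \cite{Mi}. Choose $\eps>0$ with $\eps M<\min(\delta,\kappa'/10)$. By the sign of the eigenvalues, there is a positive definite quadratic form $q$ in $(r,\eta)-X_*$ such that $\{q\le4\}\subset\mathcal O$ and $\mathcal Y_\infty q\le\eps q$ on this set. Put $\varphi=e^{2\eps(s_1-s)}q$. Where $1\le\varphi\le2$ we have $q\ge e^{-2\eps Ms_0}$. So, for large $s_0$,
\[
(\partial_s+\mathcal Y)\varphi\le e^{2\eps(s_1-s)}\big(-\eps q+Ce^{-\delta s_0}q^{1/2}\big)\le0
\]
on that set. Let $e_0=1$ and $e_j=\theta_j(\varphi)$ for $j\geq1$. Here $\theta_j$ is nondecreasing, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and $\theta_j=1$ near $\operatorname{supp}\theta_{j+1}$. Then $e_j\in S_{1/10}$ uniformly, and $e_j(\partial_s+\mathcal Y)e_j\le0$.

Put $E_j=\op_h(e_j)$. The commutator of $\partial_s+ih^{-1}\op_h(\chi_0H)+i\op_h(\chi_0\beta)$ with $E_j$ has symbol $(\partial_s+\mathcal Y)e_j$ modulo $h^{1/2}S_{1/10}$. Up to $O(h^\infty)$, this symbol is supported where $e_{j-1}=1$. The sharp G\aa rding inequality gives
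\[
\frac d{ds}\|E_ju\|^2\le2C_0\|E_ju\|^2+C_jh^{1/2}\|E_{j-1}u\|^2+O(h^\infty)\|u\|^2 .
\]
Let $h_0=h(s_0)$. For $j\geq 1$ we have $\|E_ju(s_0)\|=O(h_0^\infty)$. By induction,
\begin{equation}\label{loc}
\|E_ju(s)\|^2\le C_jh_0^{j/2}e^{2C_0(s-s_0)} .
\end{equation}

Take $\chi_1\in C_c^\infty(\mathcal O)$ equal to $1$ near $\{q\le4\}$, and $\psi(r)\in C_c^\infty$ equal to $1$ near the projection of $\operatorname{supp}\chi_0$. Set $U=\psi\op_h(\chi_1)u$. Then $|t|PU=Ru$, where $hR$ has a bounded Schwartz symbol which is $O(h^\infty)$ near $\{q\le4\}$. The symbols $1-e_j$ are supported in $\{q\le2\}$, and $e^{s_1}$ is a fixed power of $1/h_0$. Hence \eqref{loc}, with $j$ arbitrarily large, gives $U-u=O(h_0^\infty)$ in $L^2_r$ and $PU=O(h_0^\infty)$ in every $H^{m'}_x$.

Let $t_0,t_1$ correspond to $s_0,s_1$. We have $D_r=-xD_x$, and $\eta\neq0$ on $\operatorname{supp}\chi_0$. So \eqref{twoside} gives
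\[
\|U(t_1)\|_m\ge c\,e^{(\kappa'm-C_0-\gamma/2)Ms_0},\qquad\|U(t_0)\|_{m'}\le Ce^{(\kappa'+\gamma)m's_0}.
\]
The constant $C_0$ does not depend on $M$. Choose $m$ with $\kappa'm\ge C_0+\gamma/2+1$. Take $m'$ from \eqref{apriori}, and then $M>(\kappa'+\gamma)m'$. Letting $s_0\to\infty$ contradicts \eqref{apriori}. This proves (a).

\subsection{Failure of (N)}
Suppose $\kappa(\gamma_0)\le0$ at the origin. By Lemma \ref{geom}(a), the polynomial $b_{\gamma_0}$ has a root $z_0\notin\R$. By Puiseux's theorem, for small $t<0$ the function $b(t,\cdot)$ has a root $\zeta(t)=z_0|t|^{\gamma_0}+\cdots$, given by a convergent series in a fractional power of $|t|$. Thus $|x-\zeta|\asymp\rho$ near the origin, and $|t\zeta'|\le C|t|^{\gamma_0}$.

Let $\chi(t,x)$ be a cutoff with small support, equal to $1$ near the origin. For $t<0$ set
\[
P=D_t+aD_x^p+\chi\Big(-ip\,\frac{a}{x-\zeta}\,D_x^{p-1}+\zeta'D_x\Big),
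\]
and extend the lower order coefficients evenly in $t$.

These coefficients satisfy (L). For the first one, note that $b/(x-\zeta)$ is holomorphic and uniformly bounded on a fixed disc, and use Lemma \ref{geom}(c). For the second, note that $d(\gamma)-\gamma$ is nondecreasing on $(0,\gamma_0]$. By Lemma \ref{geom}(b),
\[
|t|a/\rho\ge c|t|^{\kappa(\gamma_0)+(p-1)\gamma_0}\ge c|t\zeta'|^{p-1}.
\]

A direct computation gives $P(x-\zeta)^{-1}=0$ where $\chi=1$. Let $\chi_1(x)$ be a cutoff with small support, equal to $1$ near $0$, and put $U=\chi_1(x-\zeta)^{-1}$. For small $t_0<0$ we have $PU\in L^1((t_0,0);H^\infty)$, while $\|U(t)\|_{L^2}\to\infty$ as $t\to0^-$. This contradicts \eqref{apriori}.

Finally, if (N) holds at a zero and (H) fails there, then (a) applies. Theorem \ref{T1} is proved.\qed

\section{Proof of Theorem \ref{T2}}

By Lemma \ref{geom}(a), $b_{\gamma_0}$ has even degree $j\ge2$. With $(i,j)$ the corresponding vertex, $\kappa(\gamma_0)=\ell+1+i+(j-p)\gamma_0$. This is positive if $p=2$. By Theorem \ref{T1}, it remains to prove that $P=D_t+aD_x^3$ is ill-posed if $\kappa(\gamma_0)\le0$ at the origin.

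Let $\gamma\in(0,\gamma_0]$ be the zero of $\kappa$. The left derivative of $\kappa$ at $\gamma$ is negative and equals $\deg b_\gamma-3$. This degree is even and positive, so it equals $2$. By Lemma \ref{geom}(a), there are two cases, with $E_0>0$ and $z_1\in\R$:
\[
\gamma=\gamma_0,\ \ b_\gamma=E_0\big((z-z_1)^2+\omega_0^2\big),\ \omega_0>0;\qquad\text{or}\qquad\gamma<\gamma_0,\ \ b_\gamma=E_0z^2 .
\]

\subsection{Reduction to the frequency side}
Let $b^{(n)}$ be the Taylor polynomial of $b$ of large degree $n$, and let $a^{(n)}=|t|^\ell b^{(n)}$. Put
\[
U(t,x)=\int_0^\infty e^{ix\xi}\xi^{-3}V(t,\xi)\,d\xi .
\]
Then $\partial_t+ia^{(n)}D_x^3$ acts on $V$ as $\partial_t+i\xi^3a^{(n)}(t,i\partial_\xi)$. In the variables $s=-\log|t|$ and $\eta=|t|^\gamma\xi$, this operator is $|t|^{-1}\mathcal M$, where
\[
\mathcal M=\partial_s-\gamma\eta\partial_\eta+i\eta^3\tilde b(s,i\partial_\eta),\qquad\tilde b(s,z)=|t|^{-d(\gamma)}b^{(n)}(t,z|t|^\gamma).
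\]
We write $V=O_*(\mathsf m)$ if $\partial_s^i(\eta\partial_\eta)^jV=O(\mathsf m)$ for all $i,j$.

\begin{lemma}\label{red}
Suppose there is $C_1\geq1$ with the following property. For every large $n$ there are $\eps>0$, $s_0$ and a function $V$ on $\{s\ge s_0,\ \eta\ge e^{-\eps s}\}$ such that
\[
V=O_*(e^{C_1s}),\quad V=0\text{ for }\eta\ge e^{C_1s},\quad\mathcal MV=O_*(e^{-ns}),\quad\|V(s)\|_{L^2(1,2)}\ge e^{-C_1s}.
\]
Then \eqref{CP} is ill-posed.
\end{lemma}

\begin{proof}
We may assume $\eps\le\gamma/2$. Put $\gamma'=\gamma-\eps$, so that $\kappa(\gamma')>0$, and put $t_0=-e^{-s_0}$. Multiply $V$ by a cutoff $\chi(\xi|t|^{\gamma'})$, which vanishes near $(-\infty,1]$ and equals $1$ on $[2,\infty)$. This creates a commutator error $F_0$ supported in $1\le\xi|t|^{\gamma'}\le2$. Define
\[
V_{j+1}=-\int_{t_0}^tF_j\,dt',\qquad F_{j+1}=i\xi^3a^{(n)}(t,i\partial_\xi)V_{j+1}.
\]
These functions are supported in $1\le\xi\le2|t|^{-\gamma'}$. Each monomial $t^ix^k$ of $b^{(n)}$ contributes a factor
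\[
\int_{|t|\le(2/\xi)^{1/\gamma'}}|t|^{\ell+i}\xi^{3-k}dt\le C\xi^{-\kappa(\gamma')/\gamma'} .
\]
Hence $V_{j+1}=O(\xi^{N-j\kappa(\gamma')/\gamma'})$ uniformly in $t$, together with its $\xi\partial_\xi$-derivatives, where $N=2C_1/\gamma$. After finitely many steps, $F_j=O(\xi^{-n})$.

Let $\tilde V=\chi V+V_1+\dots+V_j$, and let $U$ be the corresponding function. All $\xi\partial_\xi$-derivatives of $\tilde V$ are $O(\xi^N)$, and $\tilde V$ is supported in $1\le\xi\le2|t|^{-C_2}$, with $C_2=C_1+\gamma$. The constants $N,C_2$ do not depend on $n$.

The remainder $b-b^{(n)}$ is a sum of terms $t^ix^kr_{ik}$ with $i+k=n+1$ and $r_{ik}\in\mathcal B^\infty$. The Fourier transform of $t^ix^kD_x^3U$ is $O(\xi^{N-k-i/C_2})$. So, for any $m'$, we can choose $n$ such that $PU$ is bounded in $H^{m'}$ on $[t_0,0)$. On the other hand, $\tilde V=V$ for $1\le\eta\le2$ and small $t$. Thus $\|U(t)\|_m\ge c|t|^{C_1-\gamma(m-3)}$. Fixing $m>3+C_1/\gamma$ contradicts \eqref{apriori}.
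\end{proof}

\subsection{The case $\gamma=\gamma_0$}
Here
\[
\mathcal M=\partial_s+\mathcal A+\sum_{\varsigma>0}e^{-\varsigma s}\mathcal A_\varsigma,\qquad\mathcal A=-\gamma\eta\partial_\eta+i\eta^3b_\gamma(i\partial_\eta),
\]
where the sum is finite and the $\mathcal A_\varsigma$ are differential operators with polynomial coefficients. Let $\mathcal T$ be the space of functions of $\eta>0$ which are $O_*(\eta^{-N})$ at $0$ for some $N$, and decay rapidly at infinity with all derivatives. All these operators preserve $\mathcal T$.

We first find an eigenfunction of $\mathcal A$ in $\mathcal T$. The substitution
\[
\eta=\frac{\gamma}{E_0r^2},\qquad V=e^{-iz_1\eta}r^{-3/2}e^{-ir^2/2}\psi(r)
\]
turns $\mathcal A$ into $\frac{i\gamma}4\mathcal H-\gamma$, where
\[
\mathcal H=-\partial_r^2-r^2+c_1r^{-2}+c_2r^{-6},\qquad c_1\in\R,\quad c_2=4\omega_0^2\gamma^2/E_0^2>0 .
\]
We use the standard asymptotic theory at irregular singular points \cite[Chapter 7]{Ol}. The equation $\mathcal AV=\lambda V$ has two solutions $V_\infty$ and $V_0$, entire in $\lambda$, with the following properties.
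\begin{itemize}
\item $V_\infty$ decays exponentially as $\eta\to\infty$. The corresponding $\psi$ is a power of $r$ times $e^{-\sqrt{c_2}/(2r^2)}(1+o(1))$ as $r\to0$. It is recessive for $|\arg r|<\pi/4$.
\item $V_0$ is $\eta^{-\lambda/\gamma}$ times an asymptotic power series as $\eta\to0$. The corresponding $\psi$ is a power of $r$ times $e^{ir^2/2}(1+o(1))$ as $r\to\infty$. It is recessive for $0<\arg r<\pi/2$.
\end{itemize}
So their Wronskian vanishes exactly when the equation for $\psi$ has a nonzero $L^2$ solution on the ray $r=e^{i\pi/8}\tilde r$. This is the complex scaling method of \cite{AC}. On that ray
\[
i\mathcal H=e^{i\pi/4}\big(-\partial_{\tilde r}^2+c_1\tilde r^{-2}\big)+e^{-i\pi/4}\big(\tilde r^2+c_2\tilde r^{-6}\big).
\]
The term $c_1\tilde r^{-2}$ is form bounded with relative bound zero. After adding a large constant we therefore get an m-sectorial operator with numerical range in $|\arg|\leq\pi/3$. Its real part dominates a positive multiple of the harmonic oscillator, so its inverse has singular values $O(1/j)$.

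Now apply Lidskii's theorem \cite[Chapter V, Theorem 6.1]{GK}: a compact operator with numerical range in a sector of opening $\pi/q$, $q\geq1$, and with singular values $o(j^{-1/q})$, has a complete system of root vectors. With $q=3/2$, it shows that the spectrum is discrete and nonempty. Hence the Wronskian is not identically zero and has a zero $\lambda_0$. For this value, $V_\infty\in\mathcal T$.

Next, given $F\in\mathcal T$ and $\lambda\in\mathbb C$, the equation $(\mathcal A-\mu)V=F$ has a solution $V(\mu)\in\mathcal T$ which is meromorphic for $\mu$ near $\lambda$. Indeed, near $\eta=0$ the operator $\mathcal A+\gamma\eta\partial_\eta$ gains a factor $\eta$. The operator $\gamma\eta\partial_\eta+\mu$ has a right inverse on $O_*(\eta^q)$ whenever $\gamma q+\operatorname{Re}\mu\ne0$. Iteration and asymptotic summation, holomorphic in $\mu$, reduce us to $F$ flat at $0$. For such $F$, the Green function built from $V_0$ and $V_\infty$ gives a solution in $\mathcal T$, with poles only at zeros of the Wronskian. It follows that
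\[
\operatorname*{Res}_{\mu=\lambda}\ (-1)^jj!\,(\mu-\lambda)^{-j-1}e^{-\mu s}V(\mu)
\]
solves $(\partial_s+\mathcal A)V=s^je^{-\lambda s}F$. This residue is $e^{-\lambda s}$ times a polynomial in $s$ with coefficients in $\mathcal T$.

Start from $e^{-\lambda_0s}V_\infty$ and remove the errors due to the $\mathcal A_\varsigma$ successively. Each step raises the decay rate in $s$ by at least $\min\varsigma$. After finitely many steps, for some $N$, the error is $O_*(e^{-(n+1)s}\eta^{-N})$ for $\eta\le1$, and is $e^{-(n+1)s}$ times a uniformly rapidly decreasing function for $\eta\geq1$. Take $\eps$ so small that all the negative powers of $\eta$ that occur are at most $e^s$ for $\eta\geq e^{-\eps s}$. Cut off at $\eta\asymp e^s$. Then Lemma \ref{red} applies with $C_1=|\lambda_0|+2$.

\subsection{The case $\gamma<\gamma_0$}
Now $b_{\gamma_0}$ is a quadratic without real roots. Put $\delta_0=\gamma_0-\gamma$. By the implicit function theorem, $\tilde b(s,\cdot)$ has roots $\zeta(s),\bar\zeta(s)$ with
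\[
\zeta=O_*(e^{-\delta_0s}),\qquad\omega:=-\operatorname{Im}\zeta\asymp e^{-\delta_0s}.
\]
Write $\tilde b=E(s,z)(z-\zeta)(z-\bar\zeta)$. The coefficients of the polynomial $E-E_0$ are $O_*(e^{-\delta s})$ for some $\delta>0$. With $V=e^{-i\zeta\eta}Y$ we get $\mathcal MV=e^{-i\zeta\eta}\mathcal NY$, where
\[
\mathcal N=\partial_s-\gamma\eta\partial_\eta+i(\gamma\zeta-\zeta')\eta-i\eta^3E(s,\zeta+i\partial_\eta)(\partial_\eta-2\omega)\partial_\eta .
\]
Since $|e^{-i\zeta\eta}|=e^{-\omega\eta}$, we may cut off the third term to $\eta\le e^{3\delta_0s/2}$. This produces only negligible errors in $\mathcal MV$, and we keep the notation $\mathcal N$. We compare $\mathcal N$ with
\[
\mathcal M_0=\partial_s-\gamma\eta\partial_\eta-iE_0\eta^3\partial_\eta^2 .
\]
For $\nu\ge0$ and large $s$, consider the classes
\begin{align*}
\mathcal F^\nu&:\quad F=O_*\big(e^{-\nu s}(\eta^{-N}+\eta^{1/2})\big),\\
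\mathcal Y^\nu&:\quad Y=c(s)+O_*\big(e^{-\nu s}(\eta^{-N}+\eta^{-1/2})\big),\qquad c=O_*(e^{-\nu s}),
\end{align*}
where the integer $N\ge1$ may depend on the function.

\begin{lemma}\label{model}
If $\nu>0$ and $\nu/\gamma$ is not an integer, then for every $F\in\mathcal F^\nu$ there is $Y\in\mathcal Y^\nu$ with $\mathcal M_0Y=F$ for large $s$.
\end{lemma}

\begin{proof}
Cutting off $F$, we may assume that its estimates hold for all $s\in\R$. We first make $F$ flat at both ends of the half-line $\eta>0$.

If $F=O_*(e^{-\nu s}\eta^q)$ for large $\eta$, with $q\le1/2$, solve $-iE_0\eta^3\partial_\eta^2Y=F$ by integrating twice from infinity. Both $Y$ and the new error are $O_*(e^{-\nu s}\eta^{q-1})$.

If $F=O_*(e^{-\nu s}\eta^q)$ is supported in $\eta\leq 2$, with $q\in\mathbb Z$, solve $(\partial_s-\gamma\eta\partial_\eta)Y=F$ along the characteristics. Integrate from $s=+\infty$ if $\nu+\gamma q>0$, and from $s=-\infty$ otherwise. Then $Y=O_*(e^{-\nu s}\eta^q)$, and the new error is $O_*(e^{-\nu s}\eta^{q+1})$.

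Iterating with cutoffs and summing asymptotically, we reduce to the case where $F=O_*(e^{-\nu s}\min(\eta,\eta^{-1})^j)$ for all $j$.

Put $\tau=e^{-\gamma s}$, and regard functions of $\eta$ as radial functions of $X\in\R^4$, with $|X|^2=\tau/\eta$. Then
\[
\mathcal M_0=-\tau\big(\gamma\partial_\tau+\tfrac{iE_0}4\Delta_X\big),
\]
a multiple of the free Schr\"odinger operator. Moreover, $F$ is $\tau^{\nu/\gamma}$ times a Schwartz function of $X/\sqrt\tau$, uniformly in $s$ and with all $s$-derivatives.

Split $F=\sum_{j\in\mathbb Z}F_j$ smoothly, with $F_j$ supported in $1/2\le2^j\tau\le2$. The solution with source $F_j$ that vanishes for large $\tau$ has the form $2^{-j\nu/\gamma}G_j(2^j\tau,2^{j/2}X)$. The radial functions $G_j$ are bounded in $C^\infty([0,\infty);\mathscr S(\R^4))$ and vanish for $\tau\ge2$. Let $Q_j$ be the Taylor polynomial of $G_j$ at the origin in $(\tau,|X|^2)$, of degree $m=\lfloor\nu/\gamma\rfloor$. It solves the homogeneous equation. Set
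\[
Y=\sum_j2^{-j\nu/\gamma}(G_j-Q_j)(2^j\tau,2^{j/2}X),\qquad\mathsf R=\tau+|X|^2 .
\]
The differences are $O((2^j\mathsf R)^{m+1})$ when $2^j\mathsf R\le1$, and $O((2^j\mathsf R)^m)$ otherwise. The corresponding bounds hold for derivatives. Since $m<\nu/\gamma<m+1$, the series converges and
\[
\partial_\tau^i\partial_X^kY=O(\mathsf R^{\nu/\gamma-i-|k|/2}).
\]
As $\mathsf R=\tau(1+1/\eta)$ and $Y$ is radial, $Y\in\mathcal Y^\nu$ with $c=Y|_{X=0}$.
\end{proof}

For $Y\in\mathcal Y^\nu$ define
\[
TY(\eta)=Y(\eta)-\int_\eta^\infty\!\!\int_{\eta'}^\infty\big(1-e^{-2\omega(\eta''-\eta')}\big)\,\partial_\eta^2Y(\eta'')\,d\eta''d\eta' .
\]
Then $(\partial_\eta-2\omega)\partial_\eta TY=\partial_\eta^2Y$. The factor in parentheses is $O((\omega\eta'')^{1/4})$, and so are its derivatives under $\partial_s$ and under simultaneous dilation of $\eta',\eta''$. Therefore
\[
TY-Y=O_*\big(\omega^{1/4}e^{-\nu s}(\eta^{-N}+\eta^{-1/4})\big).
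\]
The difference $\mathcal NTY-\mathcal M_0Y$ is the sum of three terms:
\[
(\partial_s-\gamma\eta\partial_\eta)(TY-Y),\qquad-i\eta^3\big(E(s,\zeta+i\partial_\eta)-E_0\big)\partial_\eta^2Y,
\]
and the truncated term $i(\gamma\zeta-\zeta')\eta\,TY$. On the support of the last one, $|\gamma\zeta-\zeta'|\eta\le Ce^{-\delta_0s/4}\eta^{1/2}$. So, after decreasing $\delta$,
\[
\mathcal NTY-\mathcal M_0Y\in\mathcal F^{\nu+\delta},
\]
with $\delta$ independent of $\nu$ and $\delta/\gamma$ irrational.

Start from $Y_0=1$, which satisfies $\mathcal M_0Y_0=0$. Lemma \ref{model} gives successively $Y_j\in\mathcal Y^{j\delta}$ such that
\[
\mathcal NT(Y_0+\dots+Y_j)\in\mathcal F^{(j+1)\delta}.
\]
Take $j$ large and then $\eps$ small. Cut off $V=e^{-i\zeta\eta}T(Y_0+\dots+Y_j)$ at $\eta\asymp e^{2\delta_0s}$. Since $V\to1$ on $1\le\eta\le2$, Lemma \ref{red} applies with $C_1=2\delta_0+2$. Theorem \ref{T2} is proved.\qed

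\section{Proof of Theorem \ref{T3}}

Suppose that the assertion fails. By Proposition \ref{poly}(i) and Fatou's lemma, the sets
\[
\Big\{f\in L^1((-1,1);H_{\nu;\theta}):\ \sup_{t<0}\|u(t)\|_{H_{1/n;\theta}}\le n\Big\}
\]
are closed. By Baire's theorem, one of them contains a ball. Letting $f$ concentrate at a time $t_0$, we obtain $\nu'>0$ and $C$ with
\begin{equation}\label{gev}
\|S(t,t_0)g\|_{H_{\nu';\theta}}\le C\|g\|_{H_{\nu;\theta}},\qquad-1<t_0<t<0 .
\end{equation}

Let $(0,x_0)\in Z$, and fix $x'<x_0$ with $b(0,x')>0$. Fix $t_0$, and let $\mu\to\infty$. We use a wave packet moving towards the degeneracy, as in \cite{CG,JO}. Put
\[
\tau=\mu^{p-1}(t-t_0),\qquad\Phi(x)=\int_{x_0}^xa(t_0,y)^{-1/p}dy,\qquad U=e^{i\mu(\Phi-\tau)}V(\tau,x).
\]
For bounded $\tau$ we have $a(t,x)-a(t_0,x)=O(\mu^{1-p})$. Hence
\[
\mu^{1-p}PU=e^{i\mu(\Phi-\tau)}\big(D_\tau+p\,a(t_0,x)^{1/p}D_x+\beta_\mu+O(\mu^{-1})\big)V,
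\]
where $\beta_\mu(\tau,x)$ is bounded in $C_x^\infty$, and $O(\mu^{-1})$ stands for a differential operator in $x$ with coefficients of that size.

Let $V$ solve the transport equation given by the first three terms, with a fixed nonzero datum supported very near $x'$. At a time $\tau_1$ independent of $\mu$, the function $V$ is supported very near $x_0$, and $\|V(\tau_1)\|\ge c>0$. By nonstationary phase, up to errors $O(\mu^{-\infty})$ in $L^2$,
\begin{itemize}
\item $U|_{\tau=0}$ equals a function $g$ with spectrum in $|\xi|\le2\mu\,a(t_0,x')^{-1/p}$;
\item $U|_{\tau=\tau_1}$ has spectrum in $|\xi|\ge\frac12\mu\,a(t_0,x_0)^{-1/p}$.
\end{itemize}
Since $\int\|PU\|dt=O(\mu^{-1})$, Proposition \ref{poly}(i) shows that $S(t,t_0)g-U=O(\mu^{-1})$ in $L^2$ for $0\le\tau\le\tau_1$. Inserting this in \eqref{gev} and letting $\mu\to\infty$, we find
\[
a(t_0,x')\le4^p(\nu/\nu')^{p\theta}\,a(t_0,x_0).
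\]
This is false for $t_0$ near $0$, because $b(0,x_0)=0<b(0,x')$.

Under the hypotheses of Theorem \ref{T1}(b), the solution on $[0,1]$ exists, depends continuously on $f$, and vanishes until the source starts. The same argument then applies with $t_0>0$.\qed

\end{document}
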